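\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OBC}{\mathrm{OBC}}
\newcommand{\CBC}{\mathrm{CBC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{On the Thermodynamic Limit in Random Resistor Networks\\ of Arbitrary Aspect Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a resistor network on $\Z^d$, $d\ge2$, with independent and identically distributed conductances in $[0,\infty]$. We assume only that the positive conductances are supercritical and the infinite ones subcritical. For a box of length $L$ and width $A$ with open boundary conditions, we determine how $L$ and $A$ must grow for the dissipation per unit volume to converge almost surely to the bulk conductivity. There are two explicit thresholds, sharp including the leading constant, and beyond them the limit is $0$ or $\infty$. As a consequence, the two iterated limits of Guerra and Talevi agree if and only if the conductance has a finite moment of some positive order and of some negative order.
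\end{abstract}

\section{Introduction}

The subject of this paper is the thermodynamic limit of a random resistor network on $\Z^d$, $d\geq2$, whose conductances are independent copies of a variable $C$. Such networks have long been studied in percolation theory \cite{Ke,GK,CC} and in homogenization \cite{Ko,Ku,JKO}. We ask how the limit depends on the shape of the sample.

Take a box of length $L$ and cross-section $N=A^{d-1}$. Apply a potential difference $L$ between its end faces and leave the lateral boundary free (\emph{open boundary conditions}). Let $w_{LA}$ be the dissipation per unit volume. Guerra and Talevi \cite{GT} assume $\E C<\infty$. They prove that with linear data on the whole boundary (\emph{closed boundary conditions}) both iterated limits equal a constant $\bar c^{\CBC}$, and that open conditions give the same constant if $A\to\infty$ first. For the opposite order they obtain a constant $\bar c^{\OBC}\le\bar c^{\CBC}$, and they do not decide whether equality holds.

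The later results known to us concern samples of fixed shape. Faggionato \cite{Fa} proves almost sure convergence on cubes for very general ergodic networks of finite mean, including percolation clusters. Armstrong and Dario \cite{AD} give rates of homogenization on percolation clusters. The related invariance principle holds without moment assumptions \cite{ABDH}. For elongated boxes in $d=2$, a logarithmic threshold is known for the mere existence of a crossing \cite{Gr81,DL}.

We allow $C$ to take values in $[0,\infty]$ and assume only that
\begin{equation}\label{eq:hyp}
\P(C>0)>p_c,\qquad \P(C=\infty)<p_c ,
\end{equation}
where $p_c$ is the bond percolation threshold of $\Z^d$. Put $F(t)=\P(C\le t)$ and $\bar F=1-F$, and fix $t_*\in(0,1)$ with $F(t_*)<1$ and $\bar F(1/t_*)<1$. Define a critical cross-section and a critical length by
\[
\alpha(L)=\begin{cases}\tau^{-1}\log L&\text{if }\P(C=0)>0,\\[1mm]
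\displaystyle\sup_{1/L\le t\le t_*}\frac{|\log t|}{|\log F(t)|}&\text{otherwise,}\end{cases}
\qquad
\beta(N)=\begin{cases}\xi\log N&\text{if }\P(C=\infty)>0,\\[1mm]
\displaystyle\sup_{1/t_*\le t\le N}\frac{\log t}{|\log\bar F(t)|}&\text{otherwise.}\end{cases}
\]
Here $\tau$ is the surface tension of the percolation of positive conductances (proposition \ref{prop:tau}), and $\xi$ is the correlation length of the percolation of infinite ones (theorem \ref{th:sub}). A ratio with infinite denominator is zero. Both functions are nondecreasing and grow at most logarithmically. Our results are the following two theorems.

\begin{theorem}\label{th:main}
Assume \eqref{eq:hyp}. The constant $\sigma$ of equation \eqref{eq:sigma} lies in $(0,\infty)$. Almost surely, for every $\eps\in(0,1)$, as $\min(L,A)\to\infty$,
\begin{enumerate}
\item $w_{LA}\to\sigma$ in the region where $N\ge(1+\eps)\alpha(L)$ and $L\ge(1+\eps)\beta(N)$;
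\item $w_{LA}\to0$ in the region where $N\le(1-\eps)\alpha(L)$;
\item $w_{LA}\to\infty$ in the region where $L\le(1-\eps)\beta(N)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:order}
Assume \eqref{eq:hyp}. Almost surely,
\begin{align*}
\lim_{A\to\infty}\lim_{L\to\infty}w_{LA}&=\begin{cases}\sigma&\text{if }\E C^{-\gamma}<\infty\text{ for some }\gamma>0,\\0&\text{otherwise,}\end{cases}\\
\lim_{L\to\infty}\lim_{A\to\infty}w_{LA}&=\begin{cases}\sigma&\text{if }\E C^{\gamma}<\infty\text{ for some }\gamma>0,\\\infty&\text{otherwise,}\end{cases}
\end{align*}
where each inner limit may be read as an upper or a lower limit. The unrestricted limit as $\min(L,A)\to\infty$ exists if and only if both moment conditions hold. If $\E C<\infty$, then $\bar c^{\CBC}=\sigma$; moreover $\bar c^{\OBC}=\bar c^{\CBC}$ if $C$ has a finite negative moment, and $\bar c^{\OBC}=0$ if it has none.
\end{theorem}

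Thus the inequality of \cite{GT} can be strict even for bounded, strictly positive conductances. For example, let $F(t)=\exp(-|\log t|^{\gamma})$ near zero, with $0<\gamma<1$. Then the box stays connected, but it loses its conductivity at the cross-section $\alpha(L)\sim(\log L)^{1-\gamma}$. We make no claim about the windows $N\sim\alpha(L)$ and $L\sim\beta(N)$, or about non-cubic cross-sections in $d\ge3$.

Parts (ii) and (iii) of theorem \ref{th:main} come from simple obstructions, namely weak layers and highly conducting lines. The work is to show that nothing else matters, right up to the thresholds. Several tools for this are borrowed. Treating clusters of large conductances as single sites is in the spirit of \cite{BD,ABDH}. The coarse-graining of potentials follows \cite{AD}, and testing against a stationary current is the classical compensated compactness argument \cite{JKO}. Proposition \ref{prop:tau} adapts Zhang's bound on the size of cuts \cite{Zh} (see also \cite{De}) and the reflection argument used for maximal flows \cite{Ke87,Zh,RT}.

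Section \ref{sec:model} sets up the model, section \ref{sec:vp} defines $\sigma$ by a variational principle, and section \ref{sec:tl} contains the proofs of the two theorems. The results we quote are stated in the appendix.

\section{The model}\label{sec:model}

The conductances $C_e$ sit on the nearest-neighbor edges of $\Z^d$. For a potential $\phi$ and an edge $e=(x,y)$ write $\nabla\phi(e)=\phi(y)-\phi(x)$, and put $\nabla_1\phi(x)=\phi(x+e_1)-\phi(x)$. The dissipation of $\phi$ in a set $U$ is
\[
\cE(\phi;U)=\sum_{e\subset U}C_e\,(\nabla\phi(e))^2,\qquad\text{with }\infty\cdot0=0,
\]
where each edge is counted once. Let $S_A=\{1,\dots,A\}^{d-1}$ and $\Lambda_{LA}=\{0,\dots,L\}\times S_A$. Direction $1$ is called horizontal. The left and right faces of $\Lambda_{LA}$ are $\{x_1=0\}$ and $\{x_1=L\}$, and a \emph{crossing} is a path in the box that joins them. We set
\begin{equation}\label{eq:W}
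w_{LA}=\frac1{LN}\inf\{\cE(\phi;\Lambda_{LA}):\ \phi=0\text{ on the left face},\ \phi=L\text{ on the right face}\}.
\end{equation}
By the least dissipation principle \cite[section 3]{GT}, this is the dissipation density of the potential given by Kirchhoff's laws, with $v_0=1$ in the notation of \cite{GT}. Truncation shows that we may restrict the infimum to $0\le\phi\le L$. The quantity $w^{\CBC}_{LA}\ge w_{LA}$ is defined by imposing $\phi(x)=x_1$ on the whole boundary.

Distances are taken in the supremum norm, $B(x,r)$ is the closed ball, and a cube of side $r$ has $r^d$ sites. A set is \emph{$*$-connected} if it is connected by steps of length one in this norm. For a subset $V$ of a box, $\partial V$ is the set of edges of the box with exactly one endpoint in $V$. A field is \emph{stationary} if it commutes with translations of the conductances. The constants $c>0$ and $K<\infty$ may change from line to line and never depend on $L$ or $A$.

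An edge is \emph{$t$-open} if $C_e>t$, and \emph{positive} if $C_e>0$. Fix $M<\infty$ with $\bar F(M)<p_c$. We call the $M$-open edges \emph{heavy} and the others \emph{light}. Let $H(x)$ be the heavy cluster of $x$ in $\Z^d$, let $h(x)$ be its number of sites, and let $g(x)\in\mathbf R^d$ be its barycenter. By theorem \ref{th:sub}, $h$ has an exponential tail. The field $g$ is constant on heavy clusters, and $g(x)-x$ is stationary with $|g(x)-x|\le h(x)$.

\section{Variational principle}\label{sec:vp}

For a stationary antisymmetric field $\psi$ on the edges put
\[
\|\psi\|^2=\E\sum_{i=1}^dC_{(0,e_i)}\,\psi(0,e_i)^2 .
\]
The fields of finite norm, modulo those of norm zero, form a Hilbert space. Let $\cD$ be the space of stationary fields $f$ with $\E f(0)^2<\infty$ and $\|\nabla f\|<\infty$. Each coordinate $g_k$ has $\|\nabla g_k\|<\infty$, because its gradient lives on light edges. Hence
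\begin{equation}\label{eq:sigma}
\sigma=\inf_{f\in\cD}\|\nabla(g_1+f)\|^2
\end{equation}
is finite. Equivalently, $\sigma$ is the infimum of $\|\nabla(x_1+f)\|^2$ over all square integrable stationary $f$, which is the usual formula for the homogenized conductivity. In particular it does not depend on $M$. The next two lemmas provide a trial potential and a trial current.

\begin{lemma}\label{lem:potential}
For every $\delta>0$ there is a bounded $f\in\cD$ such that $v=g_1+f$ satisfies $\|\nabla v\|^2\le\sigma+\delta$ and $C_e(\nabla v(e))^2$ has finite moments of all orders.
\end{lemma}
\begin{proof}
Start from a near-minimizer $f$. Truncating $f$ at $\pm k$ does not increase $|\nabla f|$, so by dominated convergence we may assume that $f$ is bounded. Now set $f=0$ on every heavy cluster that contains a heavy edge with $C_e(\nabla f(e))^2>k$. After this change a heavy edge dissipates at most $k$, and no more than before. A light edge dissipates at most $M(|\nabla g_1|+2\sup|f|)^2$. So all moments are finite, and by dominated convergence the change in $\|\nabla v\|^2$ vanishes as $k\to\infty$.
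\end{proof}

\begin{lemma}\label{lem:current}
There is a stationary antisymmetric field $J$, vanishing on the edges with $C_e\in\{0,\infty\}$, with the following properties.
\begin{enumerate}
\item $\E\sum_iJ(0,e_i)^2/C_{(0,e_i)}=\sigma$, with $0/0=0$.
\item Almost surely, $\sum_eJ(e)\nabla\phi(e)=0$ for every finitely supported $\phi$ whose gradient vanishes on the edges with $C_e=\infty$.
\item Almost surely, $J$ vanishes on every finite cluster of positive edges.
\item The vector $G(x)=\sum_iJ(x,x+e_i)\,(g(x+e_i)-g(x))$ is integrable and has mean $\sigma e_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi$ be the element of least norm in the closure of $\{\nabla(g_1+f):f\in\cD\}$, and put $J=C\psi$ where $0<C<\infty$. Then (i) holds, $\langle\psi,\nabla f\rangle=0$ for $f\in\cD$, and $\langle\psi,\nabla g_1\rangle=\sigma$. For $k\neq1$, the reflection $x_k\to-x_k$ preserves the minimization problem, hence $\psi$, and it changes the sign of $g_k$. So $\langle\psi,\nabla g_k\rangle=0$, which proves (iv).

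For (ii), let $I(x)\subset H(x)$ be the cluster of $x$ formed by the infinite conductances. Let $j(x)=\sum_{y}J(x,y)$ and $U(x)=\sum_{y\in I(x)}j(y)$. Define $f(x)$ to be the sign of $U(x)$ if all finite conductances touching $I(x)$ are at most $k$, and zero otherwise. Then $f\in\cD$ and $fj$ is integrable. By stationarity,
\[
0=\langle\psi,\nabla f\rangle=-\E[f(0)j(0)]=-\E\big[f(0)U(0)/|I(0)|\big].
\]
Letting $k\to\infty$ gives $U=0$, and (ii) follows by summation by parts.

For (iii), note that on positive edges $\psi$ is an almost sure limit of gradients. On a finite positive cluster it is therefore the gradient of some $\phi$. Extend $\phi$ by zero. Then (ii) shows that the sum of $J^2/C$ over the cluster vanishes.
\end{proof}

\section{Thermodynamic limit}\label{sec:tl}

We first describe the geometry of the conducting edges, and estimate the probabilities of cuts and short circuits. We then prove an upper and a lower bound on $w_{LA}$, each under one of the two shape conditions.

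\subsection{Preliminary lemmas}

A level $t_0>0$ will be fixed in lemma \ref{lem:peierls}. We call the $t_0$-open edges \emph{strong}.

\begin{definition}
A cube of side $r\ge10$ is \emph{regular} if some cluster of its strong edges touches all its faces and meets every positive path in the cube of diameter at least $r/10$. This cluster is unique, and we call it the \emph{core}.
\end{definition}

Let $Q_r(x)=x+\{-\lfloor(r-1)/2\rfloor,\dots,\lfloor r/2\rfloor\}^d$. If $x$ lies in a box $\Lambda$ whose sides are at least $r$, let $Q^\Lambda_r(x)$ be the nearest translate of $Q_r(x)$ inside $\Lambda$. These cubes contain $Q_r(x)\cap\Lambda$ and increase with $r$. For neighboring sites they are equal or differ by a unit translation. The definition gives two facts.

\begin{itemize}
\item[(R1)] If $Q\subset Q'$ are regular cubes of sides $r$ and $r+1$, the core of $Q$ is contained in that of $Q'$. If two regular cubes differ by a unit translation, their cores intersect.
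\item[(R2)] If $Q_r^\Lambda(x)$ is regular, a positive path in $\Lambda$ that starts at $x$ meets the core before it can leave this cube.
\end{itemize}

Given an integer $R$, call $x$ \emph{sound} if all cubes of side $R$ in $B(x,2R)$ are regular.

\begin{lemma}\label{lem:peierls}
One can choose $R$ and $t_0$ so that, for all $m$, a given site belongs to a $*$-connected set of at least $m$ unsound sites with probability at most $2e^{-cm}$.
\end{lemma}
\begin{proof}
Apply theorem \ref{th:pisztora} to the positive edges. It shows that a site is unsound with probability at most
\[
(4R+1)^d\big(Ke^{-cR}+dR^d\,\P(0<C\le t_0)\big).
\]
Choose $R$, and then $t_0$, so that this is at most $1/(2e\Delta)$, where $\Delta=(16R+3)^d$. In a $*$-connected set of $m$ sites containing $x$, take a maximal subset that contains $x$ and has mutual distances larger than $4R$. It has $k\ge m(8R+1)^{-d}$ sites, whose states are independent, and it is connected by steps of length at most $8R+1$. There are at most $(e\Delta)^k$ such subsets of size $k$. It remains to sum $2^{-k}$.
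\end{proof}

From now on $R$ and $t_0$ are fixed. Let $\rho(x)$ be the least $r\ge10$ such that every cube containing $x$ of side at least $r$ is regular. This is a stationary field.

\begin{lemma}\label{lem:regular}
A cube of side $r$ is regular with probability at least $1-Ke^{-cr}$. Consequently $\rho$ has an exponential tail.
\end{lemma}
\begin{proof}
Let $Q$ have side $r\ge20R$. By lemma \ref{lem:peierls} we may assume that $Q$ contains no $*$-connected unsound set of diameter at least $r/10$.

Let $X$ be the union of the left face of $Q$ and the components of sound sites of $Q$ that meet it. Suppose that $X$ misses the right face, and let $V$ be the component of $Q\setminus X$ containing that face. Every edge of $\partial V$ has an unsound endpoint. By theorem \ref{th:timar} these endpoints are $*$-connected, and there is one on each horizontal line. This is excluded, so some component $\mathcal G$ of sound sites joins the two faces.

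Next, $\mathcal G$ meets every connected $Y\subset Q$ of diameter at least $r/10$. If not, let $V$ be the component of $Q\setminus\mathcal G$ containing $Y$. The endpoints in $V$ of the edges of $\partial V$ are unsound and $*$-connected. So they lie in a box $B$ of diameter less than $r/10$. But $Q\setminus B$ is connected and contains sites of both $\mathcal G$ and $Y$, which is a contradiction.

In particular $\mathcal G$ meets every face of $Q$. By (R1), the cores of the cubes $Q^Q_R(x)$, $x\in\mathcal G$, belong to a single strong cluster of $Q$, and this cluster touches all faces. A positive path of diameter at least $r/10$ passes through some $x\in\mathcal G$ and leaves $Q_R^Q(x)$. By (R2) it meets the cluster. So $Q$ is regular, and the tail of $\rho$ follows from a union bound.
\end{proof}

\subsection{Cuts and short circuits}

Let $q_t(\ell,A)$ be the probability that $\Lambda_{\ell A}$ has no $t$-open crossing. It increases with $t$ and $\ell$ and decreases with $A$.

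\begin{proposition}\label{prop:tau}
Suppose that $F(0)>0$. Then the limit
\[
\tau=-\lim_{A\to\infty}N^{-1}\log q_0(A,A)
\]
exists in $(0,\infty)$. For every $\gamma>0$ there is $t>0$ such that $q_t(\ell,A)\le\ell e^{-(\tau-\gamma)N}$ for all large $A$ and all $\ell\ge1$.
\end{proposition}
\begin{proof}
Define $\tau$ for the moment as the upper limit. It is finite, since $q_0\ge F(0)^N$.

\emph{Step 1: a small cut.} Let $t\le t_0$ and $\ell\ge A\ge R$, and suppose that $\Lambda=\Lambda_{\ell A}$ has no $t$-open crossing. In this step, clusters are $t$-open clusters in $\Lambda$, and $Q(x)=Q_R^\Lambda(x)$. Let $\cO$ be the union of the clusters of the left face. Call $x$ \emph{red} if $Q(x)$ is regular and its core lies in $\cO$. By (R1), a neighbor $y$ of a red site is red whenever $Q(y)$ is regular.

By (R2), if $Q(x)$ is regular, the cluster of $x$ either contains the core of $Q(x)$ or lies inside $Q(x)$. Also, if $Q(x)$ touches a face of $\Lambda$, so does its core. It follows that
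\begin{itemize}
\item[(a)] every $x\in\cO$ with $Q(x)$ regular is red;
\item[(b)] the cluster of a red site $z$ lies in $\cO$ or in $Q(z)$, and it misses the right face.
\end{itemize}
Let $X$ be the union of $\cO$ and the clusters of the red sites. It contains the left face, misses the right face, and no edge of $\partial X$ is $t$-open. Suppose that $x\in X$ is sound. By (a) and (b) there is a red site within distance $R$ of $x$. Since $Q(y)$ is regular for every $y\in\Lambda\cap B(x,R)$, all these sites are red, and the neighbors of $x$ belong to $X$. So the endpoint in $X$ of every edge of $\partial X$ is unsound.

Let $X'$ be the lattice component of $X$ containing the left face, and $V$ the component of $\Lambda\setminus X'$ containing the right face. Then $\partial V\subset\partial X$, and $\partial V$ contains an edge of each horizontal line. By theorem \ref{th:timar} and lemma \ref{lem:peierls},
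\begin{equation}\label{eq:size}
\P(\text{no $t$-open crossing, and }|\partial V|\ge m)\le K\ell e^{-cm}.
\end{equation}
Taking $m=N$ shows that $\tau>0$.

Fix an integer $k$ with $ck\ge\tau+1$, where $c$ is the constant in \eqref{eq:size}. Let $\mathcal C_t$ be the event that some $V\subset\Lambda_{kN,A}$ contains the right face, misses the left face, and has at most $kN$ boundary edges, none of them $t$-open. A connected cut with at most $kN$ edges has horizontal extent at most $kN$. Therefore
\begin{equation}\label{eq:step1}
q_t(\ell,A)\le\ell\,\P(\mathcal C_t)+K\ell e^{-(\tau+1)N}.
\end{equation}

\emph{Step 2: change of level.} Condition on the set of $t$-open edges and, on $\mathcal C_t$, select one $V$. The edges of $\partial V$ have zero conductance independently, each with probability $F(0)/F(t)$. Hence
\begin{equation}\label{eq:step2}
\P(\mathcal C_t)\le(F(t)/F(0))^{kN}\,\P(\mathcal C_0).
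\end{equation}

\emph{Step 3: reflection.} For integers $0\le b\le\sqrt A$ let $S^b=\{b+1,\dots,A-b\}^{d-1}$. The \emph{rims} $\{0,\dots,kN\}\times(S^b\setminus S^{b+1})$ are disjoint. So on $\mathcal C_0$ one of them contains at most $kN/\sqrt A$ horizontal edges of $\partial V$. These edges determine the intersection $Y$ of $V$ with that rim. The number of possible pairs $(b,Y)$ is thus at most $(\sqrt A+1)(kN^2+1)^{kN/\sqrt A}=e^{o(N)}$.

Let $\mathcal C(b,Y)$ be the event that some subset of $\{0,\dots,kN\}\times S^b$ contains the right face, misses the left face, meets the rim in $Y$, and has only zero conductances on its boundary in this box. Put $A'=A-2b$. Tile $\Lambda_{kN,mA'}$ by $m^{d-1}$ copies of this box, each the mirror image of its neighbors. The reflected events are independent. If they all occur, the union of the subsets is a cut with only zero conductances on its boundary. Indeed, an edge between two copies joins a rim site to its mirror image, and these are both in the union or both outside it. For $B\ge kN$ and $m=\lceil B/A'\rceil$ this gives
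\[
\P(\mathcal C(b,Y))^{m^{d-1}}\le q_0(kN,mA')\le q_0(B,B).
\]
Let $B\to\infty$ along a sequence that realizes the upper limit. We get $\P(\mathcal C(b,Y))\le\exp(-\tau A'^{\,d-1})$, and so $\P(\mathcal C_0)\le e^{-(\tau-o(1))N}$.

Combine this with \eqref{eq:step1} and \eqref{eq:step2}. Since $F(t)\to F(0)$ as $t\to0$, the stated bound follows for $\ell\ge A$, and then for $\ell<A$ by monotonicity. With $t=0$ and $\ell=A$ it shows that the upper limit is a limit.
\end{proof}

For a site $y$ with $y_1=0$, let $T_L(y)$ be the supremum, over the paths in $\Z^d$ from $y$ to $\{x_1=L\}$, of the smallest conductance on the path. By theorem \ref{th:sub}, $\P(T_L>M)\le Ke^{-cL}$. The shape conditions enter the proof of theorem \ref{th:main}(i) through the next lemma.

\begin{lemma}\label{lem:tails}
Let $\eps\in(0,1)$ and $\kappa=\eps/3$. There are $t_1\in(0,t_0)$ and $t_2>M$ such that the following holds for large $L$ and $A$.
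\begin{enumerate}
\item If $N\ge(1+\eps)\alpha(L)$, then $q_t(\ell,A)\le\ell\,t^{1+\kappa}$ for $1/L\le t\le t_1$ and all $\ell\ge1$.
\item If $L\ge(1+\eps)\beta(N)$, then $\P(T_L>t)\le t^{-1-\kappa}$ for $t_2\le t\le N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $(1-\kappa)(1+\eps)\ge1+\kappa$.

(i) If $F(0)>0$, proposition \ref{prop:tau} gives $q_t\le\ell e^{-(1-\kappa)\tau N}\le\ell L^{-1-\kappa}$ for small $t$. Let $F(0)=0$. If there is no $t$-open crossing, theorem \ref{th:timar} gives a connected set of at least $N$ edges, none $t$-open, which contains an edge of a given horizontal line. Counting such sets, we find for small $t$
\[
q_t(\ell,A)\le\ell\sum_{m\ge N}(KF(t))^m\le\ell F(t)^{(1-\kappa)N}.
\]
By the definition of $\alpha$, $F(t)^N\le t^{1+\eps}$ for $1/L\le t\le t_*$.

(ii) If $\P(C=\infty)>0$, theorem \ref{th:sub}, including the continuity of $\xi$, gives $\P(T_L>t_2)\le e^{-(1-\kappa)L/\xi}\le N^{-1-\kappa}$ for large $t_2$. Otherwise, counting self-avoiding paths gives $\P(T_L>t)\le(2d\bar F(t))^L\le\bar F(t)^{(1-\kappa)L}$ for large $t$. By the definition of $\beta$, $\bar F(t)^L\le t^{-1-\eps}$ for $1/t_*\le t\le N$.
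\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Almost surely, $\limsup w_{LA}\le\sigma$ as $\min(L,A)\to\infty$ with $L\ge(1+\eps)\beta(N)$.
\end{proposition}
\begin{proof}
Take $v$ from lemma \ref{lem:potential}. We define a trial potential $\phi$ on $\Lambda=\Lambda_{LA}$, one heavy cluster $H$ at a time, according to which of the half-spaces $\{x_1\le0\}$ and $\{x_1\ge L\}$ it meets.
\begin{itemize}
\item If $H$ meets neither, put $\phi=v$.
\item If $H$ meets only the first, put $\phi=0$. If it meets only the second, put $\phi=L$.
\item If $H$ meets both, let $t(H)$ be the least $t\in[M,\infty]$ such that $H\cap\Lambda$ contains no $t$-open crossing. Put $\phi=L$ at the sites joined to the right face by a $t(H)$-open path in $\Lambda$, and $\phi=0$ at the others.
\end{itemize}
The boundary conditions hold, and $|\phi(x)-x_1|\le h(x)+K$ in every case. Three kinds of edges dissipate.

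The edges with both endpoints in clusters of the first type contribute at most $\cE(v;\Lambda)$. By theorem \ref{th:ergodic}, this is at most $(\sigma+\delta+o(1))LN$.

Any other light edge $e=(x,y)$ contributes at most $Kh_e^2$, where $h_e=h(x)+h(y)$, and it lies within distance $h_e$ of an end face. For every $k$ these edges contribute at most $Kk^3N+K\sum_{e\subset\Lambda}h_e^2\mathbf 1_{h_e>k}$. Applying theorem \ref{th:ergodic} and then letting $k\to\infty$, we see that their total is $o(LN)$.

There remain the heavy edges in clusters that meet both half-spaces. Such an edge dissipates only if $C_e\le t(H)$. In that case $t(H)>M$, and $H$ contains a site $y$ of the left face with $T_L(y)\ge t(H)$. So these edges add to $w_{LA}$ at most
\begin{equation}\label{eq:short}
\frac1N\sum_{y\in\{0\}\times S_A}Z_L(y),\qquad Z_L(y)=dL\,h(y)\,T_L(y)\,\mathbf 1_{T_L(y)>M}.
\end{equation}
For fixed $L$, let $N_L\le\infty$ be the supremum of the cross-sections allowed by the shape condition. It tends to infinity with $L$. For $t_2\le t\le N_L$, lemma \ref{lem:tails} gives $\P(T_L>t)\le\min(Ke^{-cL},t^{-1-\kappa})$. Since $h$ has all moments, H\"older's inequality yields
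\[
\E[h;\,T_L>t]\le Ke^{-cL}\,t^{-1-\kappa/2}.
\]
Integration in $t$ gives $\E[Z_L;\,T_L\le N_L]\le Ke^{-cL}$. If $N_L$ is finite, the probability that $T_L(y)>N_L$ somewhere on the largest allowed face is also at most $Ke^{-cL}$. By the maximal inequality of theorem \ref{th:ergodic}, the probability that \eqref{eq:short} exceeds $1/L$ for some allowed $A$ is at most $KLe^{-cL}$. The Borel--Cantelli lemma completes the proof, since $\delta$ is arbitrary.
\end{proof}

\subsection{The lower bound}

We have no control on the gradient of a potential across weak edges. So we move every site to a nearby core, and work with the potential read there.

Let $\pi_0(x)$ be the first site, in lexicographic order, of the core of $Q_{\rho(x)}(x)$. We need a version of this map that stays in the infinite bar $\bS=\Z\times S_A$, for large $A$. The cube $Q_A^\bS(x)$ depends only on $a=x_1$, and we denote it by $Q^a$. If $Q^a$ is regular, let $\pi(x)$ be the first site of the core of $Q^\bS_{r}(x)$, where $r=\min(\rho(x),A)$. If not, put $\pi(x)=\pi(x+e_1)$. Almost surely this defines $\pi$ on all of $\bS$.

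Call the edge $(x,x+e_1)$ \emph{ordinary} if $Q^{x_1}$ and $Q^{x_1+1}$ are both regular. For an edge $e=(x,y)$ put $r_e=\max(\rho(x),\rho(y))$.

\begin{lemma}\label{lem:ordinary}
For every $\phi$ and all weights $\chi_e\in[0,1]$ on the ordinary edges,
\[
\sum_e\chi_e|\nabla(\phi\circ\pi)(e)|\le K\Big(\sum_e\chi_e\,r_e^{2d+1}\Big)^{1/2}\cE(\phi;\bS)^{1/2}.
\]
The same holds for $\pi_0$ and all edges $e=(x,y)$ of $\Z^d$, with $\bS$ replaced by the union of the balls $B(x,r_e)$ for which $\chi_e>0$.
\end{lemma}
\begin{proof}
Let $e=(x,y)$ be ordinary and $r=\min(r_e,A)$. By (R1), $\pi(x)$ and $\pi(y)$ lie in the cores of $Q_r^\bS(x)$ and $Q_r^\bS(y)$, and these cores intersect. So the two sites are joined by a strong path of at most $2r^d$ edges, and
\[
|\nabla(\phi\circ\pi)(e)|^2\le2t_0^{-1}r_e^d\,\cE(\phi;\bS\cap B(x,r_e)).
\]
An edge at distance $m$ from $x$ lies in this ball only if $r_e\ge m$, and $\sum_{x\ne0}|x|^{-d-1}<\infty$. Hence $\sum_er_e^{-d-1}\cE(\phi;\bS\cap B(x,r_e))\le K\cE(\phi;\bS)$. The claim follows from the Cauchy--Schwarz inequality. The proof for $\pi_0$ is the same.
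\end{proof}

The next lemma shows that, above the threshold, the other horizontal edges are negligible.

\begin{lemma}\label{lem:gaps}
Almost surely, as $\min(L,A)\to\infty$ with $N\ge(1+\eps)\alpha(L)$,
\[
\sum|\nabla_1(\phi\circ\pi)(x)|\le o(1)\,\big(LN\,\cE(\phi;\bS)\big)^{1/2}
\]
uniformly in $\phi$. The sum runs over the $x\in\bS$ with $|x_1|\le2L$ for which $(x,x+e_1)$ is not ordinary.
\end{lemma}
\begin{proof}
Call $a$ a \emph{gap} if $Q^a$ is regular and $Q^{a+1}$ is not. A term of the sum vanishes unless $x_1$ is a gap. For a gap $a$, let $j\ge2$ be minimal with $Q^{a+j}$ regular, and put $\Gamma_a=Q^a\cup\dots\cup Q^{a+j}$. Let $t(a)$ be the least $t\geq0$ for which $\Gamma_a$ has no $t$-open crossing, or $t_0$ if that is smaller.

If $t(a)>0$, some crossing of $\Gamma_a$ has all its conductances at least $t(a)$. It crosses $Q^a$ and $Q^{a+j}$, so it meets both cores. For $x_1=a$ these cores contain $\pi(x)$ and $\pi(x+e_1)$ respectively. Therefore
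\[
|\nabla_1(\phi\circ\pi)(x)|^2\le|\Gamma_a|\,t(a)^{-1}\,\cE(\phi;\Gamma_a).
\]
The intervals $[a,a+j]$ have disjoint interiors, so each site lies in at most $A$ of the boxes $\Gamma_a$. Put $Y_a=AN|\Gamma_a|/t(a)$ if $a$ is a gap, and $Y_a=0$ otherwise. By the Cauchy--Schwarz inequality, the sum in the lemma is at most
\[
\Big(\sum_{|a|\le2L}Y_a\Big)^{1/2}\big(N\,\cE(\phi;\bS)\big)^{1/2}.
\]
We must show that $\sum_{|a|\le2L}Y_a=o(L)$.

For fixed $A$ the sequence $Y_a$ is stationary. Let $L_A\le\infty$ be the supremum of the lengths allowed by the shape condition. It tends to infinity with $A$. Suppose that $0$ is a gap with $A+j=m$, so that $|\Gamma_0|=mN$. Then $\Gamma_0$ contains $\lceil(j-1)/A\rceil\ge(m-1)/(2A)$ specified disjoint irregular cubes of side $A$. By lemma \ref{lem:regular}, this has probability at most $e^{-cm}$ for large $A$. Together with lemma \ref{lem:tails}, this gives for $1/L_A\le t\le t_1$, $t>0$,
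\[
\P(0\text{ is a gap},\ A+j=m,\ t(0)\le t)\le\min(e^{-cm},\,mt^{1+\kappa})\le m\,e^{-c'm}\,t^{1+\kappa/2}.
\]
Summing over $m>A$ we obtain
\[
\E[\,|\Gamma_0|;\ 0\text{ is a gap}]\le Ke^{-cA},\qquad
\E[\,|\Gamma_0|;\ 0\text{ is a gap},\ t(0)\le t]\le Ke^{-cA}\,t^{1+\kappa/2}.
\]
So with probability at least $1-Ke^{-cA}$, no gap with $|a|\le2L_A$ has $t(a)\le1/L_A$. If $L_A=\infty$, this follows by letting $t\to0$. Moreover,
\[
\E[Y_0;\ t(0)>1/L_A]\le KAN\,e^{-cA}\Big(\frac1{t_1}+\int_0^{t_1}t^{\kappa/2-1}\,dt\Big)\le Ke^{-c'A}.
\]
By the maximal inequality, the probability that $\sum_{|a|\le2L}Y_a>L/A$ for some $L\le L_A$ is at most $KAe^{-cA}$. This is summable in $A$.
\end{proof}

The constant $\sigma$ enters through an estimate on cubes of fixed size. Let $\eta$ be a smooth function with values in $[0,1]$, supported in $(2s,1-2s)^d$ for some $s>0$.

\begin{lemma}\label{lem:local}
Let $\delta>0$ and $Q=\{1,\dots,n\}^d$. With probability tending to one as $n\to\infty$, we have $\rho\le\sqrt n$ on $Q$ and, for every $\phi:Q\to\mathbf R$,
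\begin{equation}\label{eq:local}
\sigma\,\Big|\sum_x\eta(x/n)\,\nabla_1(\phi\circ\pi_0)(x)\Big|\le(\sqrt\sigma+\delta)\,n^{d/2}\,\cE(\phi;Q)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Put $Q'=Q\cap[sn,(1-s)n]^d$, $\hat\phi=\phi\circ\pi_0$ and $\zeta(x)=\eta(g(x)/n)$. The fields $\rho$ and $h$ have exponential tails. So with probability tending to one, $\rho\le\sqrt n$ on $Q$, $\sum_Q\rho^{2d+1}\le Kn^d$, and $\zeta$ vanishes at both ends of every edge not contained in $Q'$. We work on this event.

By homogeneity, it suffices to bound the left side of \eqref{eq:local} by $(\sqrt\sigma+\delta)n^{d-1}$ when $\cE(\phi;Q)\le n^{d-2}$. For such $\phi$, lemma \ref{lem:ordinary} gives
\begin{equation}\label{eq:bv}
\sum_{e\subset Q'}|\nabla\hat\phi(e)|\le Kn^{d-1}.
\end{equation}
All error terms below are bounded by quantities that do not depend on $\phi$.

\emph{Step 1: truncation.} Subtract a constant so that $\hat\phi$ has mean zero on $Q'$. By \eqref{eq:bv} and the Sobolev inequality \eqref{eq:sobolev}, $\sum_{Q'}|\hat\phi|^{d/(d-1)}\le Kn^d$. Truncating $\phi$ at $\pm\lambda$ truncates $\hat\phi$ and does not increase $\cE$. After a summation by parts, we see that it changes the sum in \eqref{eq:local} by at most $K\lambda^{-1/(d-1)}n^{d-1}$. So we may fix a large $\lambda$ and assume that $|\phi|\le\lambda$. The sum is then
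\begin{equation}\label{eq:parts}
-n^{-1}\sum_x\hat\phi(x)\,D\eta(x/n)\cdot e_1+O(\lambda n^{d-2}),
\end{equation}
where $D\eta$ is the ordinary gradient.

\emph{Step 2: the current.} Apply lemma \ref{lem:current}(ii) to $\zeta\phi$. For $e=(x,y)$ with $y=x+e_i$ we have $\nabla(\zeta\phi)(e)=\zeta(y)\nabla\phi(e)+\phi(x)\nabla\zeta(e)$. By lemma \ref{lem:current}(i) and the ergodic theorem,
\[
\Big|\sum_eJ(e)\,\phi(x)\,\nabla\zeta(e)\Big|\le\Big(\sum_{e\subset Q}\frac{J(e)^2}{C_e}\Big)^{1/2}\cE(\phi;Q)^{1/2}\le(\sqrt\sigma+o(1))\,n^{d-1},
\]
where $o(1)$ tends to zero in probability. Taylor's formula gives
\[
\nabla\zeta(e)=n^{-1}D\eta(x/n)\cdot(g(y)-g(x))+O\big(n^{-2}(h(x)+h(y))^2\big),
\]
with no error on heavy edges. On light edges $|J(e)|(h(x)+h(y))^2$ is integrable. Hence
\begin{equation}\label{eq:flux}
\Big|\sum_x\phi(x)\,D\eta(x/n)\cdot G(x)\Big|\le(\sqrt\sigma+o(1))\,n^d.
\end{equation}

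\emph{Step 3: replacing $\phi$ by $\hat\phi$.} Call $x$ \emph{tame} if $\rho(x)\le k$, $|G(x)|\le k$, and all positive conductances in $Q_{\rho(x)}(x)$ are at least $1/k$. If $G(x)\neq0$, then $x$ lies in an infinite positive cluster by lemma \ref{lem:current}(iii). By (R2) it is then joined to $\pi_0(x)$ by a positive path in $Q_{\rho(x)}(x)$. If $x$ is also tame, it follows that $|\phi(x)-\hat\phi(x)|^2\le k^{d+1}\cE(\phi;B(x,k))$. So the replacement changes the sum in \eqref{eq:flux} by at most
\[
K_k\,n^{d-1}+K\lambda\sum_{x\in Q}|G(x)|\,\mathbf 1_{x\text{ not tame}} .
\]

\emph{Step 4: replacing $G$ by $\sigma e_1$.} The field $\Phi(x)=\hat\phi(x)D\eta(x/n)$ satisfies $|\Phi|\le K\lambda$ and, by \eqref{eq:bv}, $\sum_e|\nabla\Phi(e)|\le K\lambda n^{d-1}$. Let $G_k(x)$ be the average of $G$ over $x+\{1,\dots,k\}^d$. In $\sum\Phi\cdot(G-G_k)$, transfer the average to $\Phi$, and split according to whether $|G|\le k$. This gives
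\[
\Big|\sum_x\Phi\cdot(G-\sigma e_1)\Big|\le K\lambda\Big(k^2n^{d-1}+\sum_{x\in Q}|G|\,\mathbf 1_{|G|>k}+\sum_{x\in Q}|G_k-\sigma e_1|\Big).
\]

Divide the errors of steps 3 and 4 by $n^d$. Their expectations tend to zero as $n\to\infty$ and then $k\to\infty$, by lemma \ref{lem:current}(iv) and the mean ergodic theorem. Markov's inequality, \eqref{eq:parts} and \eqref{eq:flux} now give the claim.
\end{proof}

The three lemmas combine into the lower bound.

\begin{proposition}\label{prop:lower}
We have $\sigma>0$. Almost surely, $\liminf w_{LA}\ge\sigma$ as $\min(L,A)\to\infty$ with $N\ge(1+\eps)\alpha(L)$.
\end{proposition}
\begin{proof}
Let $\phi$ be admissible in \eqref{eq:W}, with $0\le\phi\le L$ and finite dissipation $W$. Extend it to $\bS$ by $0$ on the left and by $L$ on the right, so that $\cE(\phi;\bS)=W$. Put $\tilde\phi=\phi\circ\pi$ and fix $\delta\in(0,1/20)$. In this proof $K$ does not depend on $\delta$. Each estimate holds almost surely for large $L$ and $A$, uniformly in $\phi$.

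Choose $k$ with $\P(\rho>k)\le\delta^2$. By theorem \ref{th:ergodic}, at most $4\delta^2LN$ sites of $\bS$ with $-L\le x_1\le2L$ have $\rho>k$. So there are cross-sections $a_-\in[-\delta L,-k]$ and $a_+\in[L+k,L+\delta L]$ that each contain at most $5\delta N$ such sites. At their other sites $|\pi(x)-x|\le k$, so $\tilde\phi$ equals $0$ and $L$ respectively. With $\Lambda'=\{x\in\bS:a_-\le x_1<a_+\}$, summing along the horizontal lines gives
\begin{equation}\label{eq:drop}
\sum_{x\in\Lambda'}\nabla_1\tilde\phi(x)\ge(1-10\delta)LN.
\end{equation}
By lemmas \ref{lem:ordinary} and \ref{lem:gaps} and theorem \ref{th:ergodic}, the left side is at most $K(LNW)^{1/2}$. Hence $\liminf w_{LA}>0$. The boxes with $L=A$ satisfy both shape conditions, so proposition \ref{prop:upper} gives $\sigma>0$.

Now choose $\eta$ and a large $n$ so that $\sum_x\eta(x/n)\ge(1-\delta)n^d$ and the event of lemma \ref{lem:local} has probability larger than $1-\delta$. Let $\mathcal Z$ be the set of $z\in\{0,\dots,L-n\}\times\{0,\dots,A-n\}^{d-1}$ for which this event, translated by $z$, occurs. By theorem \ref{th:ergodic}, $(1-2\delta)LN\le|\mathcal Z|\le LN$. Define
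\[
\omega(x)=n^{-d}\sum_{z\in\mathcal Z}\eta((x-z)/n).
\]
Then $0\le\omega\le1$, $\omega$ is supported in $\Lambda'$, and $\sum_{\Lambda'}(1-\omega)\le5\delta LN$.

For $z\in\mathcal Z$ we have $\pi=\pi_0$ on $z+Q'$, since there $Q_{\rho(x)}(x)\subset z+Q\subset\bS$. Each edge lies in at most $n^d$ of the cubes $z+Q$. Summing \eqref{eq:local} over $\mathcal Z$, we get
\[
\sigma\sum_x\omega\,\nabla_1\tilde\phi\le(\sqrt\sigma+\delta)\,n^{-d/2}\sum_{z\in\mathcal Z}\cE(\phi;z+Q)^{1/2}\le(\sqrt\sigma+\delta)(LNW)^{1/2}.
\]
For the remaining weight we use lemmas \ref{lem:ordinary} and \ref{lem:gaps} again, with $e=(x,x+e_1)$:
\begin{align*}
\sum_{\Lambda'}(1-\omega)\,|\nabla_1\tilde\phi|&\le K\Big(\sum_{\Lambda'}(1-\omega)\Big)^{1/4}\Big(\sum_{\Lambda'}r_e^{4d+2}\Big)^{1/4}W^{1/2}+o(1)(LNW)^{1/2}\\
&\le(K\delta^{1/4}+o(1))(LNW)^{1/2}.
\end{align*}
Comparison with \eqref{eq:drop} gives
\[
1-10\delta\le\big(\sigma^{-1/2}+\delta/\sigma+K\delta^{1/4}+o(1)\big)\,w_{LA}^{1/2}.
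\]
It remains to let $\delta\to0$.
\end{proof}

\subsection{Almost sure convergence}

\subsubsection{Dependence on the shape}

\begin{proof}[Proof of theorem \ref{th:main}]
It suffices to treat each rational $\eps$. Part (i) follows from propositions \ref{prop:upper} and \ref{prop:lower}.

(ii) For each $A$, let $L_0$ be the least $L$ with $N\le(1-\eps)\alpha(L)$, if there is one.

Suppose first that $F(0)>0$, so that $L_0\ge e^{\tau N/(1-\eps)}$. The box $\Lambda_{L_0A}$ contains $\lfloor L_0/A\rfloor$ consecutive translates of $\Lambda_{AA}$, which have positive crossings independently. The probability that they all do is at most $\exp(-\lfloor L_0/A\rfloor q_0(A,A))$. By proposition \ref{prop:tau} this is summable in $A$. So almost surely, for large $A$, we have $w_{LA}=0$ for all $L\ge L_0$.

If $F(0)=0$, there is $t\in[1/L_0,t_*]$ with $p:=F(t)^N\ge t^{1-\eps/2}$. In particular $t\le F(t_*)^N$. The horizontal edges of $\Lambda_{LA}$ form $L$ layers. The number $m$ of layers with all conductances at most $t$ is binomial with parameters $(L,p)$. By Chernoff's bound, the probability that $m<Lp/2$ for some $L\ge L_0$ is at most
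\[
\sum_{L\ge1/t}e^{-Lp/8}\le Kt^{-1}\exp(-t^{-\eps/2}/8)\le Kt ,
\]
which is summable in $A$. Take the potential that rises by $L/m$ across each of these layers and is constant in between. It gives $w_{LA}\le tL/m\le2t^{\eps/2}$, which tends to zero with $A\to\infty$.

(iii) For each $L$, let $N_0=A_0^{d-1}$ be the least cross-section with $L\le(1-\eps)\beta(N_0)$, if there is one.

Suppose first that $\P(C=\infty)>0$, so that $N_0\ge e^{L/((1-\eps)\xi)}$. There are at least $cN_0L^{1-d}$ disjoint balls $B(y,L)$ with $y_1=0$ inside $\Z\times S_{A_0}$. By theorem \ref{th:sub} and symmetry, each of them contains a path of infinite conductances from $y$ to $\{x_1=L\}$ with probability at least $cL^{1-d}e^{-L/\xi}$. Such a path contains a crossing of $\Lambda_{LA_0}$. The probability that there is none is summable in $L$. So almost surely, for large $L$, we have $w_{LA}=\infty$ for all $A\ge A_0$.

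If $\P(C=\infty)=0$, there is $t\in[1/t_*,N_0]$ with $p:=\bar F(t)^L\ge t^{-1+\eps/2}$. In particular $1/t\le\bar F(1/t_*)^L$. The number $m$ of $t$-open horizontal lines is binomial with parameters $(N,p)$. As before, almost surely, for large $L$, we have $m\ge Np/2$ for all $N\ge N_0$. Each such line dissipates at least $tL$. Hence $w_{LA}\ge mt/N\ge t^{\eps/2}/2$, which tends to infinity with $L$.
\end{proof}

\subsubsection{Dependence on the order of the limits and on the boundary conditions}

\begin{proof}[Proof of theorem \ref{th:order}]
The function $\alpha$ is bounded if and only if $F(t)\le t^\gamma$ for some $\gamma>0$ and all small $t$. This holds if and only if $C$ has a finite moment of some negative order. In the same way, $\beta$ is bounded if and only if $C$ has a finite moment of some positive order.

Fix a large $A$. If $\alpha$ is bounded, then $(L,A)$ lies in region (i) of theorem \ref{th:main} for all large $L$. If not, it lies in region (ii) for all large $L$. This gives the first iterated limit, and the second is obtained in the same way. If both functions are bounded, region (i) contains all pairs with $\min(L,A)$ large. Otherwise the limit along $L=A$ is $\sigma$, while along another sequence it is $0$ or $\infty$.

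Now let $\E C<\infty$. The potential $\phi=x_1$ shows that $w_{LA}$ is at most the average of the horizontal conductances. So the family $w_{LA}$ is uniformly integrable, and $\limsup_Lw_{LA}\le\E C$ almost surely. By Fatou's lemma and bounded convergence, $\bar c^{\OBC}=\lim_A\lim_L\E w_{LA}$ equals the first iterated limit.

The identity $\bar c^{\CBC}=\sigma$ is classical for elliptic conductances \cite{Ku,JKO}, and we recall the argument. By the subadditivity proved in \cite{GT}, $\bar c^{\CBC}=\inf_{L,A}\E w_{LA}^{\CBC}=\lim_A\E w^{\CBC}_{AA}$. This is at least $\sigma$, because $w^{\CBC}_{AA}\ge w_{AA}$. Conversely, since $\E C<\infty$, truncation gives a bounded stationary $f$ with $\|\nabla(x_1+f)\|^2\le\sigma+\delta$. The potential equal to $x_1$ on the boundary and to $x_1+f$ inside gives $\E w_{AA}^{\CBC}\le\sigma+\delta+O(1/A)$.
\end{proof}

\appendix
\section{Theorems from percolation and ergodic theory}

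The first two results concern Bernoulli bond percolation on $\Z^d$, $d\ge2$, with parameter $p$.

\begin{theorem}[\cite{Pi,PP}; see also \cite{AP} and {\cite[section 2]{AD}}]\label{th:pisztora}
Let $p>p_c$. With probability at least $1-Ke^{-cr}$, a cube of side $r$ contains an open cluster that touches all its faces and contains every open path in the cube of diameter at least $r/10$.
\end{theorem}

\begin{theorem}[{\cite[theorems 6.10, 6.14 and 6.75]{Gr}}]\label{th:sub}
There is a continuous function $\xi:(0,p_c)\to(0,\infty)$ such that the probability of an open path from $0$ to the boundary of $B(0,L)$ lies between $cL^{1-d}e^{-L/\xi(p)}$ and $KL^{d-1}e^{-L/\xi(p)}$. For $p<p_c$, the number of sites in the cluster of the origin has an exponential tail.
\end{theorem}

The constant in the definition of $\beta$ is $\xi=\xi(\P(C=\infty))$.

\begin{theorem}[{\cite[lemma 1]{Ti}}]\label{th:timar}
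Let $X$ be a nonempty connected subset of a box $\Lambda$, and let $V$ be a component of $\Lambda\setminus X$. Then $\partial V$ is connected, two edges being adjacent if they lie on a common unit square. In particular, choosing one endpoint of each edge of $\partial V$ gives a $*$-connected set.
\end{theorem}

\begin{theorem}[Dunford, Zygmund, Wiener; see {\cite[chapter 6]{Kr}}]\label{th:ergodic}
Let $Z$ be a stationary ergodic field on $\Z^m$.
\begin{enumerate}
\item If $Z$ is integrable, its averages over $\{1,\dots,n\}^m$ converge to $\E Z$ in the mean. The probability that one of these averages of $|Z|$ exceeds $\lambda$ is at most $K_m\E|Z|/\lambda$.
\item If $\E|Z|^p<\infty$ for some $p>1$, its averages over $\prod_i\{1,\dots,n_i\}$ converge almost surely to $\E Z$ as $\min_in_i\to\infty$.
\end{enumerate}
\end{theorem}

Boxes that extend on both sides of the origin are handled by splitting them in two. Finally, we used the discrete Sobolev inequality: if $f$ has mean zero on a cube $Q\subset\Z^d$, then
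\begin{equation}\label{eq:sobolev}
\Big(\sum_{x\in Q}|f(x)|^{d/(d-1)}\Big)^{(d-1)/d}\le K_d\sum_{e\subset Q}|\nabla f(e)|.
\end{equation}

\end{document}
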